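\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Chemotaxis models with heterogeneous logistic sources on $\R^N$: equivalence with the Fisher-KPP equation for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the chemotaxis system
\[
\begin{cases}
\partial_tu=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N,
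\end{cases}
\]
with $a$ and $b$ bounded between positive constants. No structure in $x$ is assumed. We impose on $a$ a recurrence condition in time. It holds if $a$ is independent of $t$, periodic in $t$, independent of $x$, or shifts at a speed below $2\sqrt{\inf a}$. Let $U$ be the solution of the Fisher-KPP equation ($\chi=0$) with the same initial function as $u$. We prove that for all $\lambda>0$ and all small $|\chi|$,
\[
e^{-C|\chi|}U(x,t)\le u(x,t)\le e^{C|\chi|}U(x,t)\qquad\forall\,x\in\R^N,\ t\ge t_0,
\]
whatever the nonnegative initial function. For arbitrary $\chi$, every bounded solution stays above a positive multiple of $U$. Both results extend to the fully parabolic system. We then construct, for small $|\chi|$, a bijection between the positive bounded entire solutions of the two problems which preserves transition fronts and their positions. Thus weak chemotaxis changes neither the spreading speeds, nor the front location beyond a bounded delay or advance, nor the set of admissible front speeds. An example shows that the threshold $2\sqrt{\inf a}$ is sharp.
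\end{abstract}

\medskip
\noindent{\bf Key words.} Chemotaxis system, heterogeneous logistic source, Fisher-KPP equation, asymptotic spreading, entire solution, transition front.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35B08, 35B40, 35C07, 35K57, 92C17.

\section{Introduction and Statement of the Main Results}

This paper deals with propagation in the Keller-Segel system \cite{KS} with a logistic source,
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\end{equation}
Here $u$ is the density of a species and $v$ is the concentration of a chemical, which the species produces at rate $\mu>0$ and which decays at rate $\lambda>0$. The chemical attracts the species if $\chi>0$ and repels it if $\chi<0$. The functions $a$ and $b$ describe the habitat. When $\chi=0$, the species obeys the Fisher-KPP equation
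\begin{equation}\label{K}
\partial_tU=\Delta U+U(a(x,t)-b(x,t)U),\qquad x\in\R^N.
\end{equation}

Much is known about \eqref{K} in heterogeneous media. We mention spreading speeds and shapes \cite{BN,GF,Z2}, the logarithmic delay \cite{HNRR}, pulsating fronts \cite{BHR,HR}, and existence and nonexistence of transition fronts \cite{NR,NRRZ}. This theory rests on the comparison principle, which \eqref{P} lacks.

Salako and Shen began the study of \eqref{P} with general coefficients in \cite{SS1,SS2,SS3}. In \cite{SS1} they enclosed the spreading speeds between two explicit numbers, which tend to $2\sqrt{a_{\inf}}$ and $2\sqrt{a_{\sup}}$ as $\chi\to0$. They asked how the true speeds depend on $\chi$ and whether transition fronts exist \cite[Remark 1.3(3),(4)]{SS1}. In \cite{SS3} they constructed fronts when $a$ and $b$ depend on $t$ only. For slowly decaying chemicals they left open whether all supercritical speeds occur, even for small $\chi$ \cite[Remark 1.3(6)]{SS3}.

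For constant coefficients, the spreading speed is $2\sqrt a$ under explicit restrictions on $\chi$. This is proved in \cite{SSX} for \eqref{P} and in \cite{SX2} for its fully parabolic version. See \cite{HH,He,HeR,Sh} for related results on propagation and traveling waves, and \cite{GHT} for the speed-up caused by strong repulsion. Shifting habitats are treated in \cite{SX1,Vo,XZ}. For a growth rate $a(x)$ without special structure, we know of no result that identifies the spreading speeds of \eqref{P} or constructs its fronts, however small $\chi\ne0$ is.

Our aim is to settle these questions for weak chemotaxis. We do not compute speeds, which need not exist in such media. Instead we show that the solutions of \eqref{P} and \eqref{K} differ by a bounded factor at all points and all times.

\subsection{Notations and standing assumptions}

We write $w_{\inf}$ and $w_{\sup}$ for the infimum and supremum of a function $w$, and $\ip fg=\int_{\R^N}fg\,dx$. The space of bounded uniformly continuous functions is $C^b_{\rm unif}(\R^N)$. The heat kernel is $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Put
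\[
K=\mu\int_0^\infty e^{-\lambda s}G_s\,ds,\qquad \cK=K+|\nabla K|.
\]
Then $v=K*u$ in \eqref{P}, and $\int\cK(x)e^{\sqrt\lambda|x|/2}dx<\infty$. We identify a solution of \eqref{P} with its first component. We use two assumptions.

\medskip
\noindent{\bf (H)} {\it The functions $a,b$ are bounded and uniformly H\"older continuous on $\R^N\times\R$, and $a_{\inf},b_{\inf}>0$.}

\medskip
\noindent{\bf (R)} {\it There are $T>0$ and $c_0\in\R^N$ with $|c_0|<2\sqrt{a_{\inf}}$ such that $a(x+c_0T,t+T)-a(x,t)$ does not depend on $x$.}

\medskip
Assumption (H) is in force throughout. Assumption (R) places no restriction on $b$. It holds for every $a=a(x)$, every $a=a(t)$, every time periodic $a$, and more generally for
\[
a(x,t)=a_1(x-c_0t,t)+a_2(t),\qquad |c_0|<2\sqrt{a_{\inf}},
\]
with $a_1$ periodic in its last variable. A constant is called {\it structural} if it depends only on $N,\lambda,\mu,T,c_0$ and the bounds $a_{\inf},a_{\sup},b_{\inf},b_{\sup}$. Such a constant serves for all coefficients that obey the same bounds and satisfy (R) with the same $T,c_0$.

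For $t_0\in\R$ and $0\le u_0\in C^b_{\rm unif}(\R^N)$, system \eqref{P} has a unique classical solution with $u(\cdot,t_0)=u_0$, and it exists as long as it stays bounded. See \cite[Lemma 2.1]{SS1}; the sign of $\chi$ plays no role in that result. We always assume $u_0\not\equiv0$, and $U$ denotes the solution of \eqref{K} with $U(\cdot,t_0)=u_0$.

\subsection{Statements of the main results}

\begin{tm}[Comparison for all time]\label{T1}
Assume {\rm (H)} and {\rm (R)}.
\begin{itemize}
\item[(i)] Let $\chi\in\R$, and suppose that $u$ is global and $u\le M$. Then
\[
u(x,t)\ge\kappa\,U(x,t)\qquad\forall\,x\in\R^N,\ t\ge t_0,
\]
where $\kappa>0$ depends only on $\chi$, $M$ and structural constants.
\item[(ii)] There is a structural constant $\chi_0>0$ such that, for $|\chi|\le\chi_0$, every solution is global and
\begin{equation}\label{main}
e^{-C|\chi|}U(x,t)\le u(x,t)\le e^{C|\chi|}U(x,t)\qquad\forall\,x\in\R^N,\ t\ge t_0.
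\end{equation}
Here $C$ depends only on structural constants and on an upper bound for $\|u_0\|_\infty$.
\end{itemize}
\end{tm}

\begin{tm}[Fully parabolic system]\label{T2}
Assume {\rm (H)} and {\rm (R)}. Replace the second equation of \eqref{P} by $\tau\partial_tv=\Delta v-\lambda v+\mu u$ with $\tau>0$. Let $u_0,v_0\ge0$ satisfy $\|u_0\|_{C^\nu(\R^N)}+\|v_0\|_{C^{2+\nu}(\R^N)}\le M_0$ for some $\nu\in(0,1)$. Then Theorem \ref{T1} holds, with $\kappa$, $\chi_0$ and $C$ depending also on $\tau,\nu,M_0$.
\end{tm}

\begin{rk}\rm
\begin{itemize}
\item[(1)] Estimate \eqref{main} controls the relative error, also in the far tail which pulls the front. It gives $\sup_{t\ge t_0}\|u(\cdot,t)-U(\cdot,t)\|_\infty\le C|\chi|$.
\item[(2)] Part (i) applies to all solutions when $0\le\chi\mu<b_{\inf}$, by \cite[Theorem 1.1]{SS1}.
\item[(3)] No relation between $\lambda$ and $a$ is required. For small $\lambda$, the chemical decays much more slowly than the species ahead of the front, so the chemotactic terms are not dominated by $bu^2$ there.
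\end{itemize}
\end{rk}

Following \cite{SS1}, let $c^*_{\inf}(\chi)$ be the supremum of the $c$ such that $\liminf_{t\to\infty}\inf_{|x|\le ct}u>0$ for all compactly supported $u_0$. Let $c^*_{\sup}(\chi)$ be the infimum of the $c$ such that $\sup_{|x|\ge ct}u\to0$ for all such $u_0$.

\begin{coro}[Asymptotic spreading]\label{C1}
Assume {\rm (H)}, {\rm (R)} and $|\chi|\le\chi_0$.
\begin{itemize}
\item[(1)] Let $(D_t)$ be any family of subsets of $\R^N$. As $t\to\infty$, $\sup_{D_t}u\to0$ if and only if $\sup_{D_t}U\to0$, and $\liminf\inf_{D_t}u>0$ if and only if $\liminf\inf_{D_t}U>0$. In particular,
\[
c^*_{\inf}(\chi)=c^*_{\inf}(0),\qquad c^*_{\sup}(\chi)=c^*_{\sup}(0).
\]
\item[(2)] For small $\ep>0$, the first times $t\ge t_0+1$ at which $u(x,t)\ge\ep$ and at which $U(x,t)\ge\ep$ differ by an amount that is bounded independently of $x$.
\item[(3)] Let $N=1$, let $a=a(x)$ be $C^1$ and periodic, and let $u_0$ have compact support. Denote by $k(\eta)$ the periodic principal eigenvalue of $\partial_x^2-2\eta\partial_x+\eta^2+a$. Let $c^*=\min_{\eta>0}k(\eta)/\eta$ be attained at $\eta^*$, and put $X(t)=c^*t-\frac3{2\eta^*}\ln t$. Then
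\[
\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{x\ge X(t)+R}u=0,\qquad
\liminf_{t\to\infty}\inf_{0\le x\le X(t)-R}u>0\quad\text{for large }R.
\]
\end{itemize}
\end{coro}

By (1), the deterministic spreading shapes known for \eqref{K} in periodic and in stationary ergodic media \cite{GF,Z2} are also those of \eqref{P}. For given initial functions, the statements on $u$ hold for the fully parabolic system too.

We turn to entire solutions. Let $\cE_\chi$ be the set of positive bounded solutions of \eqref{P} on $\R^N\times\R$. We will see that, for small $|\chi|$, exactly one element $u^+$ of $\cE_\chi$ has a positive infimum (compare \cite{SS2}). We call $u\in\cE_\chi$ a {\it transition front} with unit direction $\xi$ and position $X:\R\to\R$ if, uniformly in $(x,t)$,
\[
u\to0\ \text{ as }x\cdot\xi-X(t)\to+\infty,\qquad u-u^+\to0\ \text{ as }x\cdot\xi-X(t)\to-\infty.
\]

\begin{tm}[Entire solutions and transition fronts]\label{T3}
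Assume {\rm (H)} and {\rm (R)}. There are structural constants $\chi_1,C>0$ such that, for $|\chi|\le\chi_1$, there is a bijection $\Pi_\chi:\cE_0\to\cE_\chi$ with the following properties.
\begin{itemize}
\item[(i)] $e^{-C|\chi|}U\le\Pi_\chi U\le e^{C|\chi|}U$ on $\R^N\times\R$ for all $U\in\cE_0$.
\item[(ii)] $\Pi_\chi$ commutes with every space-time translation that leaves $a$ and $b$ invariant.
\item[(iii)] $\Pi_\chi U$ is a transition front with direction $\xi$ and position $X$ if and only if $U$ is.
\end{itemize}
\end{tm}

\begin{coro}\label{C2}
Let $|\chi|\le\chi_1$.
\begin{itemize}
\item[(1)] Let $a,b$ be smooth, independent of $t$ and $\mathbb Z^N$-periodic. A pulsating front of speed $c>0$ is a transition front with $X(t)=ct$ and $u(x+k,t+k\cdot\xi/c)=u(x,t)$ for $k\in\mathbb Z^N$. System \eqref{P} has one if and only if $c\ge c^*(\xi)$, the minimal speed for \eqref{K}. It is unique up to shifts in time.
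\item[(2)] Let $N=1$, $a=a(t)$, $b=b(t)$, and $\underline a=\liminf_{t-s\to\infty}\frac1{t-s}\int_s^ta$. For every $\underline c>2\sqrt{\underline a}$, system \eqref{P} has a transition front with $\liminf_{t-s\to\infty}\frac{X(t)-X(s)}{t-s}=\underline c$.
\end{itemize}
\end{coro}

Part (2) holds for every $\lambda>0$ and answers the question in \cite[Remark 1.3(6)]{SS3}. Theorem \ref{T3} also shows that weak chemotaxis creates no transition fronts in the media of \cite{NRRZ}, where \eqref{K} has none.

Our last result shows that (H) alone does not suffice, and that the number $2\sqrt{a_{\inf}}$ in (R) cannot be increased.

\begin{tm}[Fast shifting habitats]\label{T4}
Let $N=1$, $a_0>0$, $c>2\sqrt{a_0}$, $k=\sqrt{c^2/4-a_0}$, and
\[
a(x,t)=a_0+2k^2\sech^2(k(x-ct)),\qquad b\equiv1.
\]
There is $u_0$ such that, for each small $\lambda>0$ and all sufficiently small $\chi>0$, the function $\ln(u/U)$ is unbounded.
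\end{tm}

\begin{rk}\rm
\begin{itemize}
\item[(1)] The classical substitution $z=ue^{-\chi v/2}$ removes the drift. A Harnack estimate then bounds the chemotactic terms by $|\chi|z^{1+\alpha}$ for some small $\alpha>0$, up to a transient. Bounding a nonlocal term by a power of the local density in this way is an idea from \cite{BoHR,HH}.
\item[(2)] The main new tool is Proposition \ref{key}. It says that a source $U^{1+\alpha}$, though far larger than $U^2$ ahead of the front, produces only a bounded relative change in $U$, uniformly in time. Its proof uses no eigenfunctions and no knowledge of where the front is. It is close in spirit to the zero-two law for aperiodic Markov chains. The nearest earlier result that we know is due to Zlato\v s \cite{Z1}. It states that, for scalar KPP equations in general media, the leading order of the dynamics depends only on the linearization at zero.
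\item[(3)] We do not obtain explicit values for $\chi_0$ and $\chi_1$, and we do not determine when the upper bound in \eqref{main} holds for large $\chi$. Some restriction on $\chi$ is needed in Theorem \ref{T3}, by \cite{GHT}.
\end{itemize}
\end{rk}

Section 2 reduces \eqref{P} to a perturbed scalar equation. Section 3 contains the main estimate. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} are proved in Section 4, Theorem \ref{T3} and Corollary \ref{C2} in Section 5, and Theorem \ref{T4} in Section 6.

\section{Reduction to a scalar equation}

In this section we do not use (R). For a bounded potential $V$, let $\Gamma_V(t,s)$ be the evolution operator of $\partial_tw=\Delta w+Vw$. It represents all bounded solutions. By the comparison principle its kernel is nondecreasing in $V$, and
\begin{equation}\label{gauss}
e^{-\|V\|_\infty(t-s)}G_{t-s}(x-y)\le\Gamma_V(x,t;y,s)\le e^{\|V\|_\infty(t-s)}G_{t-s}(x-y).
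\end{equation}

\begin{lem}\label{bdd}
Let $|\chi|\mu\le b_{\inf}/2$ and $M_*=2(a_{\sup}+1)/b_{\inf}$. Then $u$ is global, $u\le\max\{\|u_0\|_\infty,M_*\}$, and $u\le M_*$ for $t\ge t_0+1$.
\end{lem}

\begin{proof}
Put $m(t)=\|u(\cdot,t)\|_\infty$. Both $\lambda v$ and $\mu u$ lie in $[0,\mu m]$, so $|\Delta v|\le\mu m$ and
\[
\partial_tu\le\Delta u-\chi\nabla v\cdot\nabla u+u\big(a_{\sup}+\tfrac12b_{\inf}m-b_{\inf}u\big).
\]
Hence $m\le y$, where $y'=y(a_{\sup}+\frac12b_{\inf}m-b_{\inf}y)$ and $y(t_0)=m(t_0)$. It follows that $y'\le y(a_{\sup}-\frac12b_{\inf}y)$. This gives $y\le\max\{m(t_0),M_*\}$ and $y\le\frac2{b_{\inf}}(a_{\sup}+\frac1{t-t_0})$.
\end{proof}

The next lemma shows that a bounded solution which is small at one point is small in a large neighborhood of that point.

\begin{lem}\label{env}
Let $\partial_tw=\Delta w+Vw$ for $t>t_0\ge-\infty$, with $0<w\le M$ and $|V|\le\Lambda$. Given $(x,t)$, write $w(x,t)=Me^{-L}$ and $s=\min\{\frac{t-t_0}2,\frac L{8\Lambda+1}\}$. Then
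\begin{equation}\label{env1}
w(y,t-r)\le2^{N/4}Me^{-L/4}\qquad\text{for }|y-x|\le s,\ 0\le r\le s.
\end{equation}
Moreover, there are $\alpha\in(0,1)$ and $C$, depending only on $N,\lambda,\mu,M,\Lambda$, such that
\begin{equation}\label{env2}
w+\cK*w\le C\big(w^\alpha+e^{-\alpha(t-t_0)}\big).
\end{equation}
\end{lem}

\begin{proof}
We may assume $L>0$. Let $f=w(\cdot,t-r-s)$. We have $\int G_s(y-\zeta)^2G_s(x-\zeta)^{-1}d\zeta=e^{|x-y|^2/2s}$. By \eqref{gauss} and the Cauchy-Schwarz inequality,
\[
w(y,t-r)\le e^{\Lambda s}G_s*f(y)\le e^{\Lambda s+|x-y|^2/4s}\big(M\,G_s*f(x)\big)^{1/2}.
\]
Since $G_s\le2^{N/2}G_{s+r}$, we also have $G_s*f(x)\le2^{N/2}e^{2\Lambda s}w(x,t)$. Thus $w(y,t-r)\le2^{N/4}Me^{(2\Lambda+1/4)s-L/2}$, which gives \eqref{env1}. Splitting the convolution at $|y-x|=s$ yields $\cK*w(x,t)\le C(e^{-L/4}+e^{-\sqrt\lambda s/2})$, and \eqref{env2} follows.
\end{proof}

\begin{lem}\label{gauge}
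Let $u$ solve \eqref{P} for $t>t_0\ge-\infty$, with $0<u\le M$. Then $z=ue^{-\chi v/2}$ satisfies $|\ln(u/z)|\le C|\chi|$ and
\begin{gather}
\partial_tz=\Delta z+z(a-bz+h),\label{zeq}\\
h=-\tfrac\chi2(\partial_tv+\Delta v)-\tfrac{\chi^2}4|\nabla v|^2-b(u-z).\label{hdef}
\end{gather}
Moreover,
\begin{equation}\label{hb}
|h|\le C|\chi|(u+\cK*u),\qquad |h|\le C|\chi|\big(z^\alpha+e^{-\alpha(t-t_0)}\big).
\end{equation}
If $\tilde u$ is another such solution, and $u,\tilde u\le2W$ and $|u-\tilde u|\le\delta W$ for a function $W\le M$, then
\begin{equation}\label{hlip}
|h-\tilde h|\le C|\chi|\delta\,(W+\cK*W),\qquad|(u-z)-(\tilde u-\tilde z)|\le C|\chi|\delta W.
\end{equation}
Here $C$ and $\alpha\in(0,1)$ depend only on $M$, an upper bound for $|\chi|$, and structural constants.
\end{lem}

\begin{proof}
Equation \eqref{zeq} is a direct computation. Convolving the first equation of \eqref{P} with $K$ gives
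\[
\partial_tv=\Delta v-\chi\sum_{j=1}^N\partial_jK*(u\,\partial_jv)+K*\big(u(a-bu)\big),\qquad\Delta v=\lambda v-\mu u.
\]
Also $v+|\nabla v|\le\cK*u\le C$ and $u-z=u(1-e^{-\chi v/2})$. Inserting these in \eqref{hdef} gives the first bound in \eqref{hb}, and taking differences gives \eqref{hlip}. In particular, $z$ solves a linear equation with a bounded potential. The second bound in \eqref{hb} follows from \eqref{env2} applied to $z$.
\end{proof}

\begin{rk}\rm
Let $0\le\chi\mu<b_{\inf}$. By \cite[Theorem 1.1]{SS1}, $u\le1+a_{\sup}/(b_{\inf}-\chi\mu)$ from some time $t_1$ on. Hence $\partial_tz\ge\Delta z+z(a_{\inf}-Cz^\alpha-Ce^{-\alpha(t-t_1)})$ for $t>t_1$, with $C,\alpha$ independent of $u_0$. If $\inf u_0>0$, comparison with an ODE gives $\liminf_{t\to\infty}\inf_xz\ge(a_{\inf}/C)^{1/\alpha}$. This is the uniform persistence asked for in \cite[Remark 1.2(1)]{SS1}.
\end{rk}

\section{A uniform estimate for the linearized Fisher-KPP equation}

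This section is the core of the paper. Its goal is the following result.

\begin{prop}\label{key}
Assume {\rm (H)} and {\rm (R)}. Let $\alpha\in(0,1)$ and $\theta>1$, and let $U$ solve \eqref{K} for $t>t_0$, with $0<U\le M$. Put $\Gamma=\Gamma_{a-\theta bU}$. Then
\[
Z(\cdot,t):=\int_{t_0}^t\Gamma(t,s)\,U^{1+\alpha}(\cdot,s)\,ds\le C_1U(\cdot,t)\qquad\forall\,t\ge t_0,
\]
where $C_1$ depends only on $\alpha,\theta,M$ and structural constants.
\end{prop}

In this section, $C$ denotes constants with the same dependence as $C_1$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. We work in the frame moving with velocity $c_0$, and keep the names of all functions and operators. In this frame $a(x,t+T)-a(x,t)$ does not depend on $x$, the Laplacian is replaced by $\Delta+c_0\cdot\nabla$, and \eqref{gauss} holds with $H_t=G_t(\cdot+c_0t)$ in place of $G_t$. For fixed $0<s<s'$ and $R>0$, we have
\begin{equation}\label{G1}
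H_s(x)\le CH_{s'}(x')\qquad\text{if }|x-x'|\le R.
\end{equation}

\begin{lem}\label{grow}
There are $T_0\ge1$ and $\delta_0>0$, with the same dependence as $C_1$, such that in the moving frame
\[
U(x,t+s)\ge\min\{2U(x,t),\delta_0\}\qquad\forall\,x\in\R^N,\ t\ge t_0+1,\ s\ge T_0.
\]
\end{lem}

\begin{proof}
The principal Dirichlet eigenvalue of $-\Delta-c_0\cdot\nabla$ in the ball of radius $R$ tends to $|c_0|^2/4<a_{\inf}$ as $R\to\infty$. Fix $R$ and $\beta>0$ so that it is at most $a_{\inf}-2\beta$. Let $\varphi$ be the positive eigenfunction with maximum $1$.

Represent $U(\cdot,t)$ and $U(\cdot,t+1)$ from time $t-1$. Then \eqref{gauss} and \eqref{G1} give $U(y,t+1)\ge C^{-1}U(x,t)$ for $|y-x|\le R$. The function $\ep e^{\beta r}\varphi(y-x)$ is a subsolution in the variables $(y,r)$ as long as $\ep e^{\beta r}\le\beta/b_{\sup}$. Start it at time $t+1$, with $\ep=\min\{C^{-1}U(x,t),\beta e^{-\beta(s-1)}/b_{\sup}\}$. We obtain
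\[
U(x,t+s)\ge\varphi(0)\min\{C^{-1}e^{\beta(s-1)}U(x,t),\ \beta/b_{\sup}\},
\]
and the lemma follows.
\end{proof}

Assumption (R) persists when $T$ is replaced by a multiple, so we assume $T\ge T_0$. We need two more inequalities for Gaussians. Since $\frac12>\frac15+\frac45\cdot\frac13$,
\begin{equation}\label{G2}
H_{2T}(x)\le CH_T(x')^{1/5}H_{3T}(x)^{4/5}\qquad\text{if }|x-x'|\le1.
\end{equation}
Fix an integer $i>1/\alpha$. Then $H_{(i+1)T}H_{iT}^{-1/(1+\alpha)}$ has Gaussian decay, so H\"older's inequality gives
\begin{equation}\label{G3}
(H_{(i+1)T}*f)^{1+\alpha}\le C\,H_{iT}*f^{1+\alpha}\qquad\text{for bounded }f\ge0.
\end{equation}

The idea of the proof is as follows. By duality, we must bound the space-time integral of $U^\alpha\cdot U\psi$, where $\psi$ solves the adjoint equation. We show that, outside a set of bounded total mass, $U\psi$ hardly decreases over one period at a fixed place. Meanwhile $U^\alpha$ is multiplied by at least $2^\alpha$ until $U$ is of order one. The integral thus behaves like a geometric series, dominated by the region where $U$ is of order one. That region is controlled by the logistic term.

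\begin{proof}[Proof of Proposition \ref{key}]
We divide the proof into five steps.

\medskip
\noindent{\bf Step 1. Duality.} Fix $t_*>t_0$ and $0\le\psi_*\in C_c(\R^N)$ with $\ip{\psi_*}{U(t_*)}=1$. Put $\psi(t)=\Gamma(t_*,t)^*\psi_*$. Since $\psi_*$ is arbitrary, it suffices to bound
\[
I:=\ip{\psi_*}{Z(t_*)}=\int_{t_0}^{t_*}\ip{\psi(t)}{U^{1+\alpha}(t)}\,dt.
\]
By Duhamel's formula, $\ip{\psi(t)}{U(t)}-\ip{\psi(s)}{U(s)}=(\theta-1)\int_s^t\ip\psi{bU^2}$. Hence $\ip\psi U$ is nondecreasing in time, and
\begin{equation}\label{basic}
\ip{\psi(t)}{U(t)}\le1,\qquad\int_{t_0}^{t_*}\ip\psi{U^2}\,dt\le C.
\end{equation}
For $p\in[1,2]$ and $0<t-s\le T$, Jensen's inequality and \eqref{gauss} give
\begin{equation}\label{jensen}
U^p(t)\le C\,\Gamma(t,s)U^p(s),\qquad\text{hence}\qquad\ip{\psi(t)}{U^p(t)}\le C\ip{\psi(s)}{U^p(s)}.
\end{equation}
Let $t_n=t_0+nT$, with $t_m\le t_*<t_{m+1}$. Write $U_n=U(\cdot,t_n)$ and $\psi_n=\psi(\cdot,t_n)$. By \eqref{basic} we may assume $m\ge i+8$. By \eqref{basic} and \eqref{jensen},
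\begin{equation}\label{disc}
I\le C\sum_{n=0}^m\ip{\psi_n}{U_n^{1+\alpha}},\qquad\sum_{n=1}^m\ip{\psi_n}{U_n^2}\le C.
\end{equation}

\medskip
\noindent{\bf Step 2. Reduction to a single operator.} Let $E=\Gamma_a(t_1,t_0)$. By (R), $\Gamma_a(t_n,t_{n-1})=\ep_nE$ with numbers $\ep_n\in[e^{-a_{\sup}T},e^{a_{\sup}T}]$. Put
\[
p_n=\frac{U_n}{\ep_1\cdots\ep_n},\qquad q_n=\ep_1\cdots\ep_n\,\psi_n,
\]
so that $p_nq_n=U_n\psi_n$. Monotonicity in the potential gives
\begin{equation}\label{sub}
p_n\le Ep_{n-1},\qquad q_{n-1}\le E^*q_n.
\end{equation}
We measure the defect in \eqref{sub} by $e_n=\ip{E^*q_n-q_{n-1}}{p_{n-1}}\ge0$. Since $\ip{q_n}{p_n}$ is nondecreasing, also $\ip{q_n}{Ep_{n-1}-p_n}\le e_n$. On $[t_{n-1},t_n]$, the function $\tilde U(t)=\Gamma_a(t,t_{n-1})U_{n-1}$ is at most $CU(t)$. Duhamel's formula gives $e_n=\theta\int_{t_{n-1}}^{t_n}\ip\psi{bU\tilde U}dt$. By \eqref{basic},
\begin{equation}\label{err}
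\sum_{n=1}^me_n\le C.
\end{equation}

By \eqref{gauss}, $E(x,y)\asymp H_T(x-y)$. For $j=1,2,3$ we also have $p_n\asymp H_{jT}*p_{n-j}$, and similarly for $q_n$ backward in time. So \eqref{G1} gives
\begin{equation}\label{harn}
p_{n-1}(x)\le Cp_n(y),\qquad q_{n+1}(x)\le Cq_n(y)\qquad\text{if }|x-y|\le1.
\end{equation}
The first inequality holds for $n\ge2$ and the second for $n\le m-2$. Thus, for $2\le n\le m-2$, the ratios
\[
P_n=p_{n-1}/p_n,\qquad Q_n=q_{n+1}/q_n
\]
are bounded by $C$.

\medskip
\noindent{\bf Step 3. The ratios change little from one step to the next.} Put $J_n(x,y)=q_n(x)E(x,y)p_{n-1}(y)$. For a sequence of functions $f=(f_n)$, let
\[
\cD[f]=\sum_{n=3}^{m-2}\iint J_n(x,y)\big(f_n(x)-f_{n-1}(y)\big)^2dx\,dy.
\]
We claim that
\begin{equation}\label{diss}
\cD[P]+\cD[Q]\le C.
\end{equation}
Let $f$ be $P$ or $Q$, and put $\rho_n[f]=\ip{p_nq_n}{f_n^2}\le C$. By the definition of $e_n$,
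\[
\iint J_nf_n(x)^2\le\rho_n[f]+Ce_n,\qquad\iint J_nf_{n-1}(y)^2\le\rho_{n-1}[f]+Ce_n.
\]
For the cross terms we apply \eqref{sub} at the neighboring step. This is where it matters that $E$ does not depend on $n$:
\begin{align*}
\iint J_nP_n(x)P_{n-1}(y)&=\ip{q_nP_n}{Ep_{n-2}}\ge\ip{q_nP_n}{p_{n-1}}=\rho_n[P],\\
\iint J_nQ_n(x)Q_{n-1}(y)&=\ip{E^*q_{n+1}}{p_{n-1}Q_{n-1}}\ge\ip{q_n}{p_{n-1}Q_{n-1}}=\rho_{n-1}[Q].
\end{align*}
So the $n$th term of $\cD[P]$ is at most $\rho_{n-1}[P]-\rho_n[P]+Ce_n$, and that of $\cD[Q]$ is at most $\rho_n[Q]-\rho_{n-1}[Q]+Ce_n$. The sums telescope, and \eqref{diss} follows from \eqref{err}.

\medskip
\noindent{\bf Step 4. The product $U\psi$ rarely drops at a fixed place.} For $\delta\in(0,1)$, put
\[
\sigma_n=p_{n-1}q_n,\qquad f_n=\big(P_n-(1+\delta)Q_n-\delta\big)_+.
\]
Note that $\int\sigma_n\le C$ for $2\le n\le m$, that $\sigma_{n+1}/\sigma_n=Q_n/P_n$, and that $\cD[f]\le C$ by \eqref{diss}. We claim that
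\begin{equation}\label{rare}
S^2:=\sum_{n=4}^{m-2}\int\sigma_nf_n^2\le C_\delta,
\end{equation}
where $C_\delta$ may depend also on $\delta$.

Let $f_n(x)>0$, so that $P_n(x)>\delta$. Let $y,\zeta$ lie in the unit ball around $x$. Represent $p_{n-2},p_{n-1},p_n$ in terms of $p_{n-3}$. Then \eqref{G2} and H\"older's inequality give
\[
p_{n-1}(x)\le Cp_{n-2}(\zeta)^{1/5}p_n(x)^{4/5},\qquad\text{hence}\qquad p_{n-1}(x)\le C\delta^{-4}p_{n-2}(\zeta).
\]
Taking $\zeta=x$ and using \eqref{harn}, we also get $p_{n-1}(x)\le C_\delta p_{n-1}(y)$. Moreover, $q_n(x)\le C\min\{q_{n-1}(x),q_{n-1}(y)\}$ by \eqref{harn}. Since $E$ is bounded below at distances at most $2$, we obtain
\[
\sigma_n(x)\le C_\delta\min\{J_n(x,y),\ J_{n-1}(y,\zeta),\ J_{n-1}(x,\zeta)\}.
\]
Now write
\[
f_n(x)-f_{n-1}(x)=[f_n(x)-f_{n-1}(y)]+[f_{n-1}(y)-f_{n-2}(\zeta)]-[f_{n-1}(x)-f_{n-2}(\zeta)].
\]
Square, multiply by $\sigma_n(x)$, average over $y$ and $\zeta$, integrate over $\{f_n>0\}$, and sum. This yields
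\[
\sum_{n=4}^{m-2}\int\sigma_n(f_n-f_{n-1})_+^2\le C_\delta\cD[f]\le C_\delta.
\]
Where $f_{n-1}>0$, we have $\sigma_n=\sigma_{n-1}Q_{n-1}/P_{n-1}\le\sigma_{n-1}/(1+\delta)$. Since $f_n\le f_{n-1}+(f_n-f_{n-1})_+$, Minkowski's inequality gives
\[
S\le(1+\delta)^{-1/2}(S^2+C)^{1/2}+C_\delta.
\]
As $S$ is finite, \eqref{rare} follows.

\medskip
\noindent{\bf Step 5. Conclusion.} Put $F_n=\sigma_nU_{n-1}^\alpha=\ep_n\psi_nU_{n-1}^{1+\alpha}$ and $\Sigma=\sum_{n=4}^{m-2}\int F_n$. For $i+4\le n\le m$, \eqref{gauss} and \eqref{G3} give
\[
\ip{\psi_n}{U_n^{1+\alpha}}\le C\ip{\psi_n}{H_{iT}*U_{n-i-1}^{1+\alpha}}\le C\ip{\psi_{n-i}}{U_{n-i-1}^{1+\alpha}}\le C\int F_{n-i}.
\]
Each of the remaining terms is at most $M^\alpha$. Therefore
\begin{equation}\label{lag}
\sum_{n=0}^m\ip{\psi_n}{U_n^{1+\alpha}}\le C(1+\Sigma),
\end{equation}
and by \eqref{disc} it remains to bound $\Sigma$.

Let $\eta\in(0,1)$. Choose $\delta=\delta(\eta)$ so small that $2^\alpha(1-2\delta/\eta)/(1+\delta)\ge2^{\alpha/2}$. Call a pair $(x,n)$, $4\le n\le m-2$, exceptional if one of the following holds.
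\begin{itemize}
\item[(a)] $P_n(x)\le\eta$. Then $F_n=P_n\psi_nU_nU_{n-1}^\alpha\le C\eta\,\psi_nU_n^{1+\alpha}$, by \eqref{harn}.
\item[(b)] $U_n(x)<2U_{n-1}(x)$. Then $U_n(x)\ge\delta_0$ by Lemma \ref{grow}, so $F_n\le C\psi_nU_n^2$.
\item[(c)] $f_n(x)\ge\delta$. Then $F_n\le M^\alpha\delta^{-2}\sigma_nf_n^2$.
\end{itemize}
By \eqref{lag}, \eqref{disc} and \eqref{rare}, the exceptional pairs contribute at most $C\eta(1+\Sigma)+C_\delta$ to $\Sigma$. Here $C$ does not depend on $\eta$ or $\delta$. At every other pair we have $(1+\delta)Q_n>P_n-2\delta\ge(1-2\delta/\eta)P_n$, so
\[
\frac{F_{n+1}}{F_n}=\frac{Q_n}{P_n}\Big(\frac{U_n}{U_{n-1}}\Big)^\alpha\ge2^{\alpha/2}.
\]
Integrating in $x$ and summing over $n$, we find
\[
2^{\alpha/2}\Sigma\le\Sigma+\int F_{m-1}+C\eta(1+\Sigma)+C_\delta.
\]
We have $\int F_{m-1}\le C$. Fixing $\eta$ with $C\eta\le(2^{\alpha/2}-1)/2$ gives $\Sigma\le C$, and the proof is complete.
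\end{proof}

\section{Comparison and asymptotic spreading}

We return to the original frame. We first turn Proposition \ref{key} into a nonlinear statement.

\begin{prop}\label{scalar}
Assume {\rm (H)} and {\rm (R)}. Let $z$ solve \eqref{zeq} for $t>t_0$, where $0<z\le M$ and
\[
|h|\le\ep\big(z^\alpha+e^{-\alpha(t-t_0)}\big)
\]
for some $\ep>0$ and $\alpha\in(0,1)$. Let $U$ solve \eqref{K} with $U(\cdot,t_0)=z(\cdot,t_0)$. Then $z\ge\kappa(\ep)U$ for some $\kappa(\ep)>0$. Moreover, $|\ln(z/U)|\le C\ep$ if $\ep\le\ep_0$. The numbers $\kappa(\ep)$, $\ep_0>0$ and $C$ depend otherwise only on $\alpha$, $M$ and structural constants.
\end{prop}

\begin{proof}
Let $Z\le C_1U$ be given by Proposition \ref{key} with $\theta=3/2$. It solves $\partial_tZ=\Delta Z+(a-\frac32bU)Z+U^{1+\alpha}$ with $Z(\cdot,t_0)=0$. Put $\cN[w]=\partial_tw-\Delta w-aw+bw^2$. For $0<\gamma\le1/(2C_1)$,
\[
\pm\cN[U\pm\gamma Z]=\gamma U^{1+\alpha}+\gamma bZ\big(\tfrac12U\pm\gamma Z\big)\ge\gamma U^{1+\alpha}.
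\]
Let $\omega(t)=\omega_0+\ep\int_{t_0}^te^{-\alpha(s-t_0)}ds$ with $\omega_0\ge0$, and let $w_\pm=e^{\pm\omega}(U\pm\gamma Z)$. Then
\[
\pm\cN[w_\pm]\ge\gamma e^{\pm\omega}U^{1+\alpha}+\omega'w_\pm,\qquad|\cN[z]|\le\ep z^{1+\alpha}+\omega'z,
\]
and $w_-\le z\le w_+$ at $t=t_0$. By the comparison principle, $z\ge w_-$ provided that $\gamma e^{-\omega}U^{1+\alpha}\ge\ep w_-^{1+\alpha}$. Likewise, $z\le w_+$ provided that $\gamma e^{\omega}U^{1+\alpha}\ge\ep w_+^{1+\alpha}$.

The first condition holds if $\ep e^{-\alpha\omega_0}\le\gamma$. Taking $\gamma=1/(2C_1)$ and $\omega_0$ large gives $z\ge\frac12e^{-\omega_0-\ep/\alpha}U$.

If $\ep\le\min\{\alpha,1/(14C_1)\}$, take $\omega_0=0$ and $\gamma=7\ep$. Then $\omega\le1$ and $U+\gamma Z\le\frac32U$, so both conditions hold. Hence
\[
e^{-\ep/\alpha}(1-7C_1\ep)U\le z\le e^{\ep/\alpha}(1+7C_1\ep)U.\qedhere
\]
\end{proof}

We will use the following elementary fact. If $U$ solves \eqref{K} and $r\ge0$, then $e^rU$ is a supersolution and $e^{-r}U$ is a subsolution. So for two solutions of \eqref{K},
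\begin{equation}\label{nonexp}
|\ln(\tilde U/U)|\le r\ \text{ at one time}\quad\Longrightarrow\quad|\ln(\tilde U/U)|\le r\ \text{ at all later times}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By Lemma \ref{gauge} and Proposition \ref{scalar}, $z\ge\kappa\tilde U$, where $\tilde U$ solves \eqref{K} with $\tilde U(\cdot,t_0)=z(\cdot,t_0)$. Since $|\ln(u/z)|\le C$, the claim follows from \eqref{nonexp}.

(ii) Let $|\chi|\mu\le b_{\inf}/2$. By Lemmas \ref{bdd} and \ref{gauge}, $u$ is global and $|h|+|\ln(u/z)|\le C'|\chi|$, where $C'$ depends on the bound for $\|u_0\|_\infty$. Comparing $z$ with $e^{\pm C'|\chi|(1+t-t_0)}U$ gives $|\ln(z/U)|\le2C'|\chi|$ on $[t_0,t_0+1]$.

For $t\ge t_1:=t_0+1$ we have $u\le M_*$. So \eqref{hb} holds with $t_1$ in place of $t_0$ and with structural $C$ and $\alpha$. Let $\tilde U$ solve \eqref{K} with $\tilde U(\cdot,t_1)=z(\cdot,t_1)$. Proposition \ref{scalar} gives a structural $\chi_0>0$ such that $|\ln(z/\tilde U)|\le C|\chi|$ for $t\ge t_1$ when $|\chi|\le\chi_0$. By \eqref{nonexp}, $|\ln(\tilde U/U)|\le2C'|\chi|$. This proves \eqref{main}.
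\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Local existence, and continuation as long as $u$ is bounded, follow from the usual contraction argument (see \cite{SX2}). Equations \eqref{zeq} and \eqref{hdef} remain valid, and now
\begin{equation}\label{vpar}
v(t)=e^{-\lambda(t-t_0)/\tau}G_{(t-t_0)/\tau}*v_0+\frac\mu\tau\int_0^{t-t_0}e^{-\lambda r/\tau}G_{r/\tau}*u(t-r)\,dr.
\end{equation}
Suppose that $u\le M$ on some interval $[t_0,t_1)$. By \eqref{vpar}, $v$ and $\nabla v$ are bounded. Duhamel's formula for $u$ on time intervals of length at most one then bounds $u$ in $C^{\nu,\nu/2}$. Schauder estimates bound $v(\cdot,t)$ in $C^{2+\nu}$. These bounds are independent of $t_1$ and locally uniform in $\chi$. Using the equation for $v$ to express $\partial_tv$, we get
\[
|h|\le C|\chi|\big(u+v+|\nabla v|+|\Delta v|\big)\le C|\chi|.
\]

Take $M=5M_1$, where $M_1=\max\{M_0,(a_{\sup}+1)/b_{\inf}\}$. If $|\chi|$ is small, then $|h|\le1$ and $\frac12\le u/z\le2$ as long as $u\le M$. Equation \eqref{zeq} then gives $z\le2M_1$, so $u\le4M_1<M$. Hence $u$ is global and bounded by $M$ for small $|\chi|$.

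Now let $u$ be any global solution with $u\le M$. The space-time kernel in \eqref{vpar} has exponential tails. Applying \eqref{env1} to $z$ and splitting the integral as in Lemma \ref{env}, we get
\[
\sup_{|y-x|\le1}v(y,t)\le C\big(z(x,t)^\alpha+e^{-\alpha(t-t_0)}\big)
\]
for some $\alpha\in(0,1)$. Interpolation with the $C^{2+\nu}$ bound gives the same estimate for $|\nabla v|+|\Delta v|$ at $(x,t)$, with $\alpha\nu/(2+\nu)$ in place of $\alpha$. So the second bound in \eqref{hb} holds. Both assertions follow from Proposition \ref{scalar} and \eqref{nonexp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Part (1) is immediate from \eqref{main}.

For (2), note that Lemma \ref{grow} does not use (R) and so holds with $c_0=0$. Thus $U(x,t+jT_0)\ge\min\{2^jU(x,t),\delta_0\}$. Let $\ep\le e^{-C|\chi|}\delta_0$ and $2^j\ge e^{C|\chi|}$. By \eqref{main}, if one of $u,U$ is at least $\ep$ at $(x,t)$, then the other is at least $\ep$ at $(x,t+jT_0)$.

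For (3), changing $b$ or multiplying $u_0$ by a positive constant changes $U$ by at most a constant factor, by the comparison principle. So it suffices to have the two estimates for $U$ when $b=a$ and $u_0\le1$. In that case they are contained in \cite[Theorem 1.1]{HNRR}.
\end{proof}

\section{Entire solutions and transition fronts}

In this section $|\chi|$ is small and all constants are structural. By Lemma \ref{bdd}, all elements of $\cE_\chi$ and $\cE_0$ are at most $M_*$. Fix $\alpha$ so that \eqref{env2} and \eqref{hb} hold for them, with $t_0=-\infty$. For $U\in\cE_0$ and $\theta\in\{6/5,3/2\}$, put
\[
\Gamma^\theta_U=\Gamma_{a-\theta bU},\qquad Z^\theta_U(t)=\int_{-\infty}^t\Gamma^\theta_U(t,s)U^{1+\alpha}(s)\,ds.
\]
We omit $\theta$ when it equals $3/2$. Proposition \ref{key} and monotone convergence give $Z^\theta_U\le C_1U$. Since the integral converges,
\begin{equation}\label{tail}
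\Gamma^\theta_U(t,s)Z^\theta_U(s)\le Z^\theta_U(t),\qquad\lim_{s\to-\infty}\Gamma^\theta_U(t,s)Z^\theta_U(s)=0\quad\text{pointwise}.
\end{equation}

Suppose that $z$ and $\tilde z$ solve \eqref{zeq} with $h$ and $\tilde h$, and that $z+\tilde z\ge\theta U$. Their difference solves a linear equation with potential $a-b(z+\tilde z)$ and source $hz-\tilde h\tilde z$. Therefore
\begin{equation}\label{diff}
|z-\tilde z|(t)\le\Gamma^\theta_U(t,s)|z-\tilde z|(s)+\int_s^t\Gamma^\theta_U(t,r)|hz-\tilde h\tilde z|(r)\,dr.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
For $u\in\cE_\chi$ and $U\in\cE_0$, write $u\sim U$ if
\[
|z-U|\le C_2|\chi|\,Z_U,\qquad z=ue^{-\chi v/2}.
\]
The constant $C_2$ will be fixed in Steps 1 and 2. We show that this relation is the graph of a bijection. Limits of solutions are taken along subsequences, locally uniformly, using interior parabolic estimates.

\medskip
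\noindent{\bf Step 1. Each $U$ is related to some $u$.} Let $u^s$ solve \eqref{P} with $u^s(\cdot,s)=U(\cdot,s)$, and let $z^s,h^s$ be as in Lemma \ref{gauge}. By Theorem \ref{T1}(ii), $u^s$ and $z^s$ lie between $U/2$ and $2U$. The first bound in \eqref{hb} and \eqref{env2} for $U$ give $|h^s|z^s\le C|\chi|U^{1+\alpha}$. At time $s$,
\[
|z^s-U|=U\big|e^{-\chi K*U/2}-1\big|\le C|\chi|U^{1+\alpha}\le C|\chi|Z_U.
\]
The last inequality follows by integrating the first bound in \eqref{jensen} over the preceding unit time interval. By \eqref{diff} and \eqref{tail}, $|z^s-U|\le C|\chi|Z_U$ for $t\ge s$. Letting $s\to-\infty$, we obtain $u\in\cE_\chi$ with $|z-U|\le C|\chi|Z_U$.

\medskip
\noindent{\bf Step 2. Each $u$ is related to some $U$.} Let $U^s$ solve \eqref{K} with $U^s(\cdot,s)=z(\cdot,s)$. Proposition \ref{scalar} gives $|\ln(z/U^s)|\le C|\chi|$. Let $U\in\cE_0$ be a limit of $U^s$ as $s\to-\infty$. Then $|\ln(z/U)|\le C|\chi|$. Hence $z+U^s\ge\frac32U$ and $|h|z\le C|\chi|U^{1+\alpha}$. By \eqref{diff}, $|z-U^s|\le C|\chi|Z_U$ for $t\ge s$, and this bound passes to the limit.

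\medskip
Let $C_2$ be the larger of the final constants in Steps 1 and 2. Since $Z_U\le C_1U$, the relation $u\sim U$ implies the bound in (i). Decreasing $\chi_1$, we may assume that it forces $u/U$ and $z/U$ to lie in $[\frac9{10},\frac{11}{10}]$.

\medskip
\noindent{\bf Step 3. The solution $u$ determines $U$.} Let $u\sim U$ and $u\sim U'$. Then $\frac9{11}U\le U'\le\frac{11}9U$, and so $\frac32U'\ge\frac65U$. It follows that $Z_U+Z_{U'}\le CZ^{6/5}_U$, whence $|U-U'|\le CZ^{6/5}_U$. Apply \eqref{diff} to $U$ and $U'$, with $\theta=6/5$ and no source, and let $s\to-\infty$. By \eqref{tail}, $U=U'$.

\medskip
\noindent{\bf Step 4. The solution $U$ determines $u$.} Let $u\sim U$ and $\tilde u\sim U$, and put $\delta=\sup|u-\tilde u|/U<\infty$. By \eqref{hb}, \eqref{hlip} and \eqref{env2},
\[
|hz-\tilde h\tilde z|\le C|\chi|\delta\,U^{1+\alpha}.
\]
Also $z+\tilde z\ge\frac32U$ and $|z-\tilde z|\le CZ_U$. So \eqref{diff} and \eqref{tail} give $|z-\tilde z|\le C|\chi|\delta Z_U\le C|\chi|\delta U$. By the second bound in \eqref{hlip}, $\delta\le C|\chi|\delta$. Thus $\delta=0$ if $\chi_1$ is small.

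\medskip
We have obtained a bijection $\Pi_\chi$ that satisfies (i). The relation $\sim$ is preserved by the translations that leave $a$ and $b$ invariant, which gives (ii).

\medskip
\noindent{\bf Step 5. Transition fronts.} Equation \eqref{K} has an entire solution $U^+$ with values in $[a_{\inf}/b_{\sup},a_{\sup}/b_{\inf}]$, obtained as a limit of solutions starting from a constant in this interval. It is the only element of $\cE_0$ with a positive infimum. Indeed, let $U_1,U_2$ be two such elements, and put $\beta=b_{\inf}\inf U_2$. For $r>0$, the function $(1+re^{-\beta(t-s)})U_2$ is a supersolution. Taking $r$ large and letting $s\to-\infty$ gives $U_1\le U_2$, and equality follows by symmetry. By (i), $u^+=\Pi_\chi U^+$ is the only element of $\cE_\chi$ with a positive infimum.

We claim that $u\in\cE_\chi$ is a transition front with direction $\xi$ and position $X$ if and only if
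\begin{equation}\label{weakfront}
\lim_{R\to\infty}\ \sup_{x\cdot\xi-X(t)\ge R}u=0,\qquad\lim_{R\to\infty}\ \inf_{x\cdot\xi-X(t)\le-R}u>0.
\end{equation}
The claim includes the case $\chi=0$. By (i), condition \eqref{weakfront} holds for $\Pi_\chi U$ exactly when it holds for $U$, so the claim implies (iii).

Only the sufficiency of \eqref{weakfront} needs proof. By \eqref{gauss} applied to $z$, we have $u(\cdot,t)\le CG_{t-s}*u(\cdot,s)$ for $0<t-s\le1$. Hence $u(x,t)$ is uniformly small when $x\cdot\xi-X(s)$ is large. The second condition in \eqref{weakfront} then forces $X(t)\le X(s)+C'$, with $C'$ depending on $u$ and $X$. Consequently $X(s)\ge X(t)-C'(1+t-s)$ for all $s\le t$.

Now let $x_n\cdot\xi-X(t_n)\to-\infty$. Translate $u,u^+,a,b$ by $(x_n,t_n)$ and pass to the limit. The limiting coefficients satisfy (H) and (R) with the same bounds. The limit of $u$ has a positive infimum for $t\le0$, by the last inequality and \eqref{weakfront}. It then has one for $t\ge0$ as well, by Theorem \ref{T1}. The limit of $u^+$ also has a positive infimum. By uniqueness for the limiting system, the two limits coincide. Thus $u(x_n,t_n)-u^+(x_n,t_n)\to0$, and the claim follows.
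\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
For (1), the translations by $(k,k\cdot\xi/c)$ and all time shifts leave $a$ and $b$ invariant. By Theorem \ref{T3}, $\Pi_\chi$ restricts to a bijection between the pulsating fronts of speed $c$ of \eqref{K} and of \eqref{P}, and it commutes with time shifts. For \eqref{K}, such fronts exist exactly when $c\ge c^*(\xi)$ \cite{BHR}, and they are unique up to time shifts \cite{HR}.

For (2), equation \eqref{K} has a transition front with each least mean speed $\underline c>2\sqrt{\underline a}$, by \cite[Theorem 2.3]{NR}. Apply Theorem \ref{T3}(iii).
\end{proof}

\section{Fast shifting habitats}

In this section we show that the comparison can fail when the habitat outruns the population.

\begin{proof}[Proof of Theorem \ref{T4}]
Take $t_0=0$ and work in the frame moving with speed $c$. There the growth rate is $A(x)=a_0+2k^2\sech^2(kx)$. Put
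\[
\phi=e^{-cx/2}\sech(kx),\qquad\Psi=e^{cx/2}\sech(kx),\qquad k_-=c/2-k>0.
\]
Then $\phi''+c\phi'+A\phi=0$ and $\Psi''-c\Psi'+A\Psi=0$. Both $g:=-\phi'/\phi$ and $\Psi'/\Psi$ take values in $(k_-,c)$, and $g(-\infty)^2=k_-^2<a_0$. Let $u_0=\min\{1,\phi\}$. Then $U\le\phi$.

\medskip
\noindent{\bf Step 1. A lower bound for $U$.} Choose $\beta\in(0,1)$ and $\sigma,R>0$ such that $(1+\beta)g^2\le a_0-\sigma$ for $x\le-R$. Let $F(y)=y-y^{1+\beta}$ up to its maximum point $y_*$, and let $F$ be constant afterwards. Put
\[
w=\eta F(y),\qquad y=\ep(1+t)^{-1/\beta}\phi(x),
\]
with $\eta=\min\{1,\beta\sigma\}$ and $\ep\in(0,1)$. Where $y<y_*$,
\[
\eta^{-1}\big(\partial_tw-w_{xx}-cw_x-Aw+w^2\big)=-\frac{yF'(y)}{\beta(1+t)}+\beta y^{1+\beta}\big((1+\beta)g^2-A\big)+\eta F(y)^2.
\]
Since $F^2\le y^{1+\beta}$, this is nonpositive for $x\le-R$. For $x\ge-R$ we have $y^\beta\le\ep^\beta\phi(-R)^\beta/(1+t)$, so the first term dominates when $\ep$ is small. Where $y>y_*$, the function $w$ is a constant below $a_0$. As $w$ is $C^1$ and $w(\cdot,0)\le u_0$, the comparison principle gives $U\ge w$. Hence
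\begin{equation}\label{lowU}
U(x,t)\ge C^{-1}\min\{1,\ t^{-1/\beta}\phi(x)\}\qquad\forall\,t\ge1.
\end{equation}

\medskip
\noindent{\bf Step 2. A contradiction.} Fix $L>\max\{1/(\beta k_-),\,1/(2\beta k)\}$. Let $4L\sqrt\lambda\le1$ and $0<\chi\mu\le\min\{1/2,\,2\sqrt\lambda/c\}$. Suppose that $\ln(u/U)$ is bounded, and put $m(t)=\int\Psi u\,dx$.

By \eqref{lowU}, we have $m(t)\ge C^{-1}t^{-1/\beta}$, and $u\ge C^{-1}$ for $x\le-L\ln t$. Since $\Psi u\le C\sech^2(kx)$, the region $|x|\ge L\ln t$ contributes at most $Ct^{-2kL}$ to $m(t)$. This is less than $m(t)/2$ for large $t$. The same exponential decay justifies the identity
\[
m'=\chi\int\Psi'u\,v_x\,dx-\int\Psi u^2dx,\qquad v_x=\frac\mu2(v_+-v_-),
\]
where $v_\pm(x,t)=\int_0^\infty e^{-\sqrt\lambda r}u(x\pm r,t)\,dr$.

We have $\Psi'(x)\le c\sqrt{\Psi(x)\Psi(x+r)}$ for $r\ge0$. By the Cauchy-Schwarz inequality,
\[
\frac{\chi\mu}2\int\Psi'u\,v_+\,dx\le\frac{\chi\mu c}{2\sqrt\lambda}\int\Psi u^2dx\le\int\Psi u^2dx.
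\]
On the other hand, $v_-\ge C^{-1}t^{-2L\sqrt\lambda}\ge C^{-1}t^{-1/2}$ for $|x|\le L\ln t$. Since $\Psi'\ge k_-\Psi$, we conclude that
\[
m'(t)\le-C^{-1}\chi\,t^{-1/2}m(t)\qquad\text{for large }t.
\]
So $m$ decays faster than any power of $t$. This contradicts $m(t)\ge C^{-1}t^{-1/\beta}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BHR} H. Berestycki, F. Hamel and L. Roques, Analysis of the periodically fragmented environment model: II. Biological invasions and pulsating travelling fronts, J. Math. Pures Appl. 84 (2005), 1101--1146.

\bibitem{BN} H. Berestycki and G. Nadin, Asymptotic spreading for general heterogeneous Fisher-KPP type equations, Mem. Amer. Math. Soc. 280 (2022).

\bibitem{BoHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 51--77.

\bibitem{GF} J. G\"artner and M. I. Freidlin, On the propagation of concentration waves in periodic and random media, Soviet Math. Dokl. 20 (1979), 1282--1286.

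\bibitem{GHT} Q. Griette, C. Henderson and O. Turanova, Speed-up of traveling waves by negative chemotaxis, J. Funct. Anal. 285 (2023).

\bibitem{HH} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local advection, J. Funct. Anal. 278 (2020).

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, The logarithmic delay of KPP fronts in a periodic medium, J. Eur. Math. Soc. 18 (2016), 465--505.

\bibitem{HR} F. Hamel and L. Roques, Uniqueness and stability properties of monostable pulsating fronts, J. Eur. Math. Soc. 13 (2011), 345--390.

\bibitem{He} C. Henderson, Slow and fast minimal speed traveling waves of the FKPP equation with chemotaxis, arXiv:2102.06065.

\bibitem{HeR} C. Henderson and M. Rezek, Traveling waves for the Keller-Segel-FKPP equation with strong chemotaxis, arXiv:2304.10024.

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.

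\bibitem{NR} G. Nadin and L. Rossi, Propagation phenomena for time heterogeneous KPP reaction-diffusion equations, J. Math. Pures Appl. 98 (2012), 633--653.

\bibitem{NRRZ} J. Nolen, J.-M. Roquejoffre, L. Ryzhik and A. Zlato\v s, Existence and non-existence of Fisher-KPP transition fronts, Arch. Ration. Mech. Anal. 203 (2012), 217--246.

\bibitem{SS1} R. B. Salako and W. Shen, Parabolic-elliptic chemotaxis model with space-time dependent logistic sources on $\R^N$. I. Persistence and asymptotic spreading, arXiv:1709.05785.

\bibitem{SS2} R. B. Salako and W. Shen, Parabolic-elliptic chemotaxis model with space-time dependent logistic sources on $\R^N$. II. Existence, uniqueness, and stability of strictly positive entire solutions, J. Math. Anal. Appl. 464 (2018), 883--910.

\bibitem{SS3} R. B. Salako and W. Shen, Parabolic-elliptic chemotaxis model with space-time dependent logistic sources on $\R^N$. III. Transition fronts, arXiv:1811.01525.

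\bibitem{SSX} R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?, J. Math. Biol. 79 (2019), 1455--1490.

\bibitem{Sh} W. Shen, Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source, arXiv:2605.04401.

\bibitem{SX1} W. Shen and S. Xue, Persistence and spreading speeds of parabolic-elliptic Keller-Segel models in shifting environments, J. Differential Equations 269 (2020), 6236--6268.

\bibitem{SX2} W. Shen and S. Xue, Spreading speeds of a parabolic-parabolic chemotaxis model with logistic source on $\R^N$, arXiv:2107.01551.

\bibitem{Vo} H.-H. Vo, Time-periodic chemotaxis in shifting environments: propagation and planar forced waves in $\R^N$, arXiv:2610.36627.

\bibitem{XZ} S. Xue and X.-Q. Zhao, Propagation dynamics of a parabolic-elliptic chemotaxis model in a time-periodic shifting environment, arXiv:2610.34753.

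\bibitem{Z1} A. Zlato\v s, Virtual linearity for KPP reaction-diffusion equations, arXiv:2202.07743.

\bibitem{Z2} A. Zlato\v s, Homogenization for time-periodic KPP reactions, Nonlinearity 36 (2023).

\end{thebibliography}

\end{document}
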